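\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\N}{\mathrm{N}(0,1)}
\newcommand{\law}{\mathscr{L}}
\newcommand{\dk}{d_{\mathrm{K}}}
\newcommand{\dw}{d_{\mathrm{W}}}
\newcommand{\dm}{d_{\max}}
\newcommand{\vx}{\mathsf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Berry--Esseen bounds in the configuration model}
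\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We bound the error in the normal approximation of local graph statistics in the configuration model, in both the Kolmogorov and the Wasserstein metric. The bound strengthens that of Barbour and R\"ollin, replacing the maximum degree by a normalised fourth moment of the degrees, and it has a counterpart for uniform simple graphs. For the size of the giant component we obtain the optimal rate $n^{-1/2}$, with no restriction on the large degrees beyond a bounded mean. The same rate holds for simple graphs whose degrees have bounded second moment. The giant component of a simple graph remains asymptotically normal for some degree laws of infinite variance, including power laws with exponent above $13/5$. All of these results come from a second order Poincar\'e inequality for a uniform perfect matching.
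\end{abstract}

\section{Introduction}

The configuration model of Bollob\'as \cite{Bol} builds a multigraph with prescribed degrees by pairing half-edges at random. Conditioned on having no loops or multiple edges, it is the uniform simple graph with those degrees. The first order behaviour of its giant component is well understood \cite{MR,BolR}. Fluctuations have proved harder, because the edges are not independent.

Riordan \cite{Rior} proved a central limit theorem (CLT) for the giant component just above criticality, and Athreya and Yogeshwaran \cite{AY} proved one for additive statistics below it. Barbour and R\"ollin \cite{BR} gave a Wasserstein bound for general local statistics. Combining it with the variance asymptotics of Ball and Neal \cite{BN}, they deduced a CLT for the supercritical giant component, assuming among other things a third moment and $\dm=O(n^{1/4-\delta})$. Janson \cite{Ja,Jb} weakened these assumptions, and passed to simple graphs when $\sum_v d_v^2=O(n)$ and $\dm=o(n^{1/2})$. He remarks in \cite{Ja} that neither of the last two conditions may be needed. These theorems on the supercritical giant component carry no rate. Recently, Imai \cite{Imai} obtained the first error bounds for uniform simple graphs, for the numbers of isolated edges and isolated 2-stars, and Jing, Lam and Sen \cite{JLS} used \cite{BR} and \cite{Jb} to prove a CLT for maximum weight matchings.

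In this article we prove a Berry--Esseen bound for an arbitrary function of the configuration, in terms of its first and second differences under switchings. We apply it to local statistics, and then directly to the giant component. The bound allows conditioning on an event, and this gives the results for simple graphs.

Let $d_1,\dots,d_n$ be degrees with even sum $m>0$ and maximum $\dm$, and put
\[
\bar d=\frac mn,\qquad \kappa=\frac1n\sum_{v=1}^n\Bigl(\frac{d_v}{\bar d}\Bigr)^4\ge1,\qquad \nu=\frac1m\sum_{v=1}^n d_v^2\ge1 .
\]
The half-edges are labelled by $[m]=\{1,\dots,m\}$, and $\vx(x)$ is the vertex of the half-edge $x$. A \emph{configuration} is a perfect matching of $[m]$. We let $G$ be a uniform configuration, identified with its multigraph, and write $G(x)$ for the partner of $x$. The event that $G$ is simple is denoted by $S$. For a set $\alpha$ of vertices, $d(\alpha)=\sum_{v\in\alpha}d_v$ is its \emph{total degree}, and $G|_\alpha$ is the set of pairs of $G$ with both half-edges at $\alpha$. The Kolmogorov and Wasserstein distances are $\dk$ and $\dw$, and $\hat X=(X-\E X)/\sqrt{\Var X}$. This normalisation is always the unconditional one, even when we condition on $S$.

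\subsection{A Berry--Esseen theorem for local graph statistics}

Fix $\ell\ge1$, and fix for each vertex $v$ a deterministic \emph{exploration rule} of the following kind. It starts from $\alpha=\{v\}$. At each stage it looks at $G|_\alpha$, and either stops, or selects a half-edge at $\alpha$ not covered by $G|_\alpha$ and adds the vertex of its partner to $\alpha$. It must stop if $|\alpha|=\ell$. Let $\xi_v=\xi_v(G)$ be the final set, and let $\cT_v=(v,\xi_v,G|_{\xi_v})$ be the resulting \emph{truncated component}. An \emph{$\ell$-local statistic} is a sum
\[
U=\sum_{v=1}^n h(\cT_v),
\]
where $h$ is a real function with supremum norm $\|h\|$. We write $\sigma^2=\Var U$, and assume that $\sigma>0$.

Barbour and R\"ollin use the breadth first rule (Algorithm A of \cite{BR}). Their main theorem states that
\begin{equation}\label{BRbound}
\dw\bigl(\law(\hat U),\N\bigr)\le\frac{\|h\|^3\dm^2\ell^{10}n}{4536\,\sigma^3}+\frac{\|h\|^2\dm^2\ell^{8}n^{1/2}}{78\,\sigma^2},
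\end{equation}
if $2\le\dm\le n^{1/4}$, $12\le\ell\le n^{1/4}$ and $m\ge\max\{n,7\dm^2\ell\}$.

\begin{theorem}\label{thm:local}
Let $U$ be an $\ell$-local statistic, and suppose that $\dm\ell\le m^{1/2}$.
\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that
\[
\dk\bigl(\law(\hat U),\N\bigr)+\dw\bigl(\law(\hat U),\N\bigr)\le C\,\frac{\|h\|^2\ell^{9/2}(\kappa n)^{1/2}}{\sigma^2}.
\]
\item[(ii)] If $\P[S]>0$ and $\nu\le\nu_0$, then, with $C$ depending only on $\nu_0$,
\[
\dk\bigl(\law(\hat U\mid S),\N\bigr)\le C\biggl(\frac{\|h\|^2\ell^{9/2}(\kappa n)^{1/2}}{\sigma^2}+\frac{\|h\|\,\ell^{3/2}\dm}{\bar d\,\sigma}\biggr).
\]
\end{enumerate}
\end{theorem}

The hypotheses of \eqref{BRbound} imply that $\dm\ell\le m^{1/2}$ and that $\kappa\le(\dm/\bar d)^3\le\dm^3$. Up to an absolute constant, part (i) therefore removes the first term of \eqref{BRbound}, lowers $\dm^2\ell^8$ to $\dm^{3/2}\ell^{9/2}$ in the second, and adds the Kolmogorov metric. The gain is greater when the degrees are heavy tailed, or large but comparable. For fixed $h$ and $\ell$, and $\sigma^2$ of order $n$, a bounded $\kappa$ gives the rate $n^{-1/2}$, which is optimal for integer valued $U$. For regular graphs, the degree does not enter the bound at all. We have not made $C$ explicit, nor do we claim that the exponent $9/2$ is best possible; the powers of $\ell$ in \eqref{BRbound} serve in part to absorb constants and an exceptional event.

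\subsection{Size of the giant component}

Let $R$ be the number of vertices in the largest component of $G$. We assume that, for some $\eps>0$,
\begin{equation}\label{super}
\#\{v:d_v=1\}\ge\eps m,\qquad \sum_{v:\,d_v\le1/\eps}d_v(d_v-2)\ge\eps m .
\end{equation}

\begin{theorem}\label{thm:giant}
There are positive constants $c$, $C$ and $m_0$, depending only on $\eps$, such that the following hold whenever \eqref{super} is satisfied and $m\ge m_0$.
\begin{enumerate}
\item[(i)] We have $cm\le\Var R\le Cm$, and
\[
\dk\bigl(\law(\hat R),\N\bigr)+\dw\bigl(\law(\hat R),\N\bigr)\le Cm^{-1/2}.
\]
\item[(ii)] If $\nu\le m^{1/4}$, then $\P[S]>0$ and
\[
\dk\bigl(\law(\hat R\mid S),\N\bigr)\le m^{-1/2}\min\bigl\{e^{C\nu^2},\;C(\nu^2\log m+\nu\log^4m)\bigr\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $m=O(n)$, and that the empirical degree distribution converges to the law of $D$, where $\P[D=1]>0$ and $0<\E D(D-2)\le\infty$. Then \eqref{super} holds for some $\eps$ and all large $n$, and $m$ is of order $n$. Even uniform integrability of the degrees is not required. The rate in (i) is optimal, as is the rate in (ii) for bounded $\nu$. Indeed, the distribution function of $\hat R$ is constant on an interval of length $(\Var R)^{-1/2}$ containing or adjoining the origin.
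\end{remark}

\begin{remark}
Part (ii) gives a CLT for the uniform simple graph as soon as
\[
\sum_v d_v^2=o\bigl(m^{5/4}(\log m)^{-1/2}\bigr).
\]
This dispenses with the condition $\dm=o(n^{1/2})$ of \cite{Ja,Jb}, and goes beyond bounded second moments. For power laws, $d_v\asymp(n/v)^{1/(\theta-1)}$, it covers all exponents $\theta>13/5$. For $2<\theta\le13/5$ our result is restricted to the multigraph.
\end{remark}

\section{Technical preliminaries}

In this section and the next, $C$ denotes an absolute constant, whose value may change at each occurrence.

\subsection{An abstract normal approximation theorem}

A permutation $g$ of $[m]$ maps $G$ to $gG=\{\{g(x),g(y)\}:\{x,y\}\in G\}$. This action is transitive and preserves the uniform distribution. For a function $F$ of the configuration, put $F^g(G)=F(gG)$. The letters $\tau$ and $\rho$ denote transpositions of $[m]$, and $\rho\perp\tau$ means that they move disjoint sets of half-edges. The transposition $(x\,y)$ acts as a \emph{switching}, exchanging the partners of $x$ and $y$. Define
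\[
D_\tau F=F^\tau-F,\qquad K_\tau=\frac1m\sum_{\rho:\,\rho\perp\tau}|D_\rho D_\tau F| .
\]
For a family $Y=(Y_\tau)$ of random variables, let $\tn{Y}_q^q=\binom m2^{-1}\sum_\tau\E|Y_\tau|^q$, and set
\[
a_q=\tn{DF}_q,\qquad b_q=\tn{K}_q .
\]
We often use the identities $(D_\tau F)^\tau=-D_\tau F$ and $D_\tau F^g=(D_{g\tau g^{-1}}F)^g$. The second shows that $F^g$ has the same $a_q$ and $b_q$ as $F$.

\begin{theorem}\label{thm:abstract}
Let $\sigma^2=\Var F>0$ and $W=\hat F$. For $p\ge2$, put
\[
\eta_p=(pm)^{1/2}\min\{p,\log m\}\,\frac{a_{2p}(a_{2p}+b_{2p})}{\sigma^2}.
\]
Then $\dw(\law(W),\N)\le C\eta_2$. Moreover, for any set $E$ of configurations with $\P[E]>0$,
\[
\dk\bigl(\law(W\mid E),\N\bigr)\le C\,\P[E]^{-1/p}\eta_p+2\gamma_E,
\]
where
\[
\gamma_E=\frac1{m\P[E]}\sum_\tau\max_g\E\bigl\{|D_\tau\I_E|\,\bigl(|D_\tau W^g|+|D_\tau W^g|^2\bigr)\bigr\}.
\]
In particular, $\dk(\law(W),\N)\le C\eta_2$.
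\end{theorem}

Bounds of this type are called second order Poincar\'e inequalities. They go back to Chatterjee \cite{C09} in the Gaussian case; see \cite{LPS} for Poisson processes. The covariance identity below is an analogue for matchings of the one in \cite{C08} for independent variables, for which Kolmogorov bounds were given in \cite{LRP}. We handle the remainder in Stein's equation by the monotonicity argument of Shao and Zhang \cite{SZ}. The idea of using Stein's equation for $W$ alone, while carrying the simplicity event along, also appears in \cite{Imai}.

We need an auxiliary random element $\omega=(A,g)$, independent of $G$. Choose $k$ uniformly from $\{1,\dots,m-1\}$, then a uniform $k$-subset $A$ of $[m]$, and then $g$ uniformly from the group $\mathfrak S_A$ of permutations that move only elements of $A$. Put
\[
w_\tau=\frac{m(m-1)}{2(k+1)(m-k)}\,\I[\tau\text{ moves exactly one element of }A].
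\]
Then $\E_\omega(w_\tau\mid k)=k/(k+1)\le1$ and $w_\tau\le m/\min\{k,m-k\}$.

\begin{lemma}\label{lem:cov}
For any functions $F$ and $H$ of the configuration, and any $p\ge2$,
\begin{align}
\Cov(F,H)&=\E_\omega\frac1m\sum_\tau w_\tau\,\E\{D_\tau F^g\,D_\tau H\},\label{cov}\\
\|H-\E H\|_p&\le(pm)^{1/2}\tn{DH}_p.\label{poin}
\end{align}
\end{lemma}

\begin{proof}
Let $Q_AF$ be the average of $F^g$ over $g\in\mathfrak S_A$. This is the conditional expectation of $F$ given the $\mathfrak S_A$-invariant events. If $|A|=k$ and $y\notin A$, each element of $\mathfrak S_{A\cup\{y\}}$ can be written uniquely as $g\,(x\,y)$, and uniquely as $(x\,y)\,g$, with $g\in\mathfrak S_A$ and $x\in A\cup\{y\}$. Hence
\begin{equation}\label{step}
Q_AF-Q_{A\cup\{y\}}F=-\frac1{k+1}\sum_{x\in A}D_{(x\,y)}Q_AF=-\frac1{k+1}\sum_{x\in A}Q_AD_{(x\,y)}F .
\end{equation}
Order $[m]$, and let $A_k$ consist of the first $k$ elements. Then $Q_{A_1}F=F$ and $Q_{A_m}F=\E F$. Sum the first form of \eqref{step} over $k$ and average over all orderings, to get
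\[
F-\E F=-\E_\omega\frac2m\sum_\tau w_\tau D_\tau F^g .
\]
Since $\E\{H\,D_\tau F^g\}=-\frac12\E\{D_\tau H\,D_\tau F^g\}$, this gives \eqref{cov}.

For a fixed ordering, $(Q_{A_k}H)_k$ is a reversed martingale. Martingale differences $\Delta_k$ satisfy $\|\sum_k\Delta_k\|_p^2\le(p-1)\sum_k\|\Delta_k\|_p^2$ for $p\ge2$; see \cite{Rio}. By the second form of \eqref{step}, the $k$th difference has squared norm at most $k^{-1}\sum_{x\in A_k}\|D_{(x\,y)}H\|_p^2$, where $y$ is the $(k+1)$th element. The average of this over all orderings is at most $\tn{DH}_p^2$, and \eqref{poin} follows.
\end{proof}

The next lemma is a form of Schur's test. It spares us from ever having to study $G$ and $gG$ jointly.

\begin{lemma}\label{lem:schur}
For any family $Y=(Y_\tau)$, let $V_\rho=m^{-1}\sum_\tau|D_\rho D_\tau F|\,|Y_\tau|$. Then $\tn{V}_p\le(4a_{2p}+b_{2p})\tn{Y}_{2p}$.
\end{lemma}

\begin{proof}
Consider first the terms with $\tau\perp\rho$. Disjoint transpositions commute, so the kernel $k_{\rho\tau}=m^{-1}|D_\rho D_\tau F|\,\I[\rho\perp\tau]$ is symmetric, with row sums $K_\rho$. By H\"older's inequality,
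\[
\sum_\rho\Bigl(\sum_\tau k_{\rho\tau}|Y_\tau|\Bigr)^p\le\sum_\tau|Y_\tau|^pu_\tau,\qquad u_\tau:=\sum_\rho k_{\rho\tau}K_\rho^{p-1}.
\]
By Cauchy--Schwarz, Young's inequality and symmetry,
\[
\sum_\tau u_\tau^2\le\sum_{\rho,\tau}k_{\rho\tau}K_\tau K_\rho^{2p-2}\le\sum_{\rho,\tau}k_{\rho\tau}\frac{K_\tau^{2p-1}+(2p-2)K_\rho^{2p-1}}{2p-1}=\sum_\tau K_\tau^{2p}.
\]
Take expectations and apply Cauchy--Schwarz again. These terms contribute at most $b_{2p}\tn{Y}_{2p}$.

For the other terms, use $\|(D_\rho D_\tau F)Y_\tau\|_p\le2\|D_\tau F\|_{2p}\|Y_\tau\|_{2p}$. The kernel $m^{-1}\I[\rho\not\perp\tau]$ is symmetric with row sums at most $2$, so it has norm at most $2$ on $\ell^p$. These terms therefore contribute at most $4a_{2p}\tn{Y}_{2p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Put $Z_\tau=\E_\omega\{w_\tau D_\tau W^g\}$ and $\bar Z_\tau=\E_\omega\{w_\tau|D_\tau W^g|\}$, and define
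\[
T=\frac1m\sum_\tau Z_\tau D_\tau W,\qquad \bar T=\frac1m\sum_\tau\bar Z_\tau D_\tau W .
\]
Then $\E T=1$ by \eqref{cov}, and $\E\bar T=0$ because $\bar Z_\tau$ is invariant under $\tau$. We first show that
\begin{equation}\label{Tconc}
\|T-1\|_p+\|\bar T\|_p\le C\eta_p .
\end{equation}
Fix $\omega$, and let $T_\omega=m^{-1}\sum_\tau w_\tau Y_\tau D_\tau F$, where $Y_\tau$ is either $D_\tau F^g$ for all $\tau$ or $|D_\tau F^g|$ for all $\tau$. Then
\[
|D_\rho T_\omega|\le\frac1m\sum_\tau|D_\rho D_\tau F|\,w_\tau|D_\tau F^g|^\rho+\frac1m\sum_\tau|D_\rho D_\tau F^g|\,w_\tau|D_\tau F| .
\]
Since $|D_\rho D_\tau F|$ is invariant under $\rho$, removing the superscript $\rho$ does not change the law of the first sum. Conjugation by $g$ preserves $w$, so $\tn{wDF^g}_{2p}=\tn{wDF}_{2p}$. Lemma \ref{lem:schur}, applied to $F$ and to $F^g$, and \eqref{poin} now give
\[
\|T_\omega-\E T_\omega\|_p\le2(pm)^{1/2}(4a_{2p}+b_{2p})\tn{wDF}_{2p}.
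\]
By Jensen's inequality and the bounds on $w_\tau$,
\[
\E_\omega\tn{wDF}_{2p}\le\frac{a_{2p}}{m-1}\sum_{k=1}^{m-1}\Bigl(\frac m{\min\{k,m-k\}}\Bigr)^{1-1/(2p)}\le C\min\{p,\log m\}\,a_{2p}.
\]
Minkowski's inequality yields \eqref{Tconc}.

Fix $z\in\mathbb R$, and let $f$ be the bounded solution of $f'(t)-tf(t)=\I[t\le z]-\Phi(z)$. By \cite[Lemma 2.3]{CGS}, the functions $f$, $f'$ and $tf(t)$ are bounded in modulus by $1$, and $tf(t)$ is increasing. So $\psi(t)=tf(t)-\I[t\le z]$ is increasing, $|\psi|\le2$, and $|f'(t)-f'(t')|\le|\psi(t)-\psi(t')|$. It follows that
\begin{equation}\label{rem}
r_\tau:=D_\tau(f(W))-f'(W)D_\tau W\quad\text{satisfies}\quad|r_\tau|\le D_\tau W\;D_\tau(\psi(W)).
\end{equation}
Write $J=\I_E$. Apply \eqref{cov} to $W$ and $H=Jf(W)$, noting that $D_\tau H=J\,D_\tau(f(W))+f(W^\tau)D_\tau J$. This gives
\begin{multline}\label{stein}
\E\{J(f'(W)-Wf(W))\}\\=\E\{Jf'(W)(1-T)\}-\frac1m\sum_\tau\E\{Z_\tau Jr_\tau\}-\frac1m\sum_\tau\E\{Z_\tau f(W^\tau)D_\tau J\}.
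\end{multline}
Use \eqref{rem}, and substitute $\tau G$ for $G$ in the term containing $\psi(W^\tau)$, to find that
\[
|\E\{Z_\tau Jr_\tau\}|\le\E\{\bar Z_\tau J\,D_\tau W\,(\psi(W^\tau)-\psi(W))\}=-\E\{\bar Z_\tau D_\tau W\,\psi(W)(2J+D_\tau J)\}.
\]
Summing over $\tau$, we conclude that
\begin{multline*}
\P[E]\,\bigl|\P[W\le z\mid E]-\Phi(z)\bigr|\\\le\E\{J|1-T|\}+4\E\{J|\bar T|\}+\frac1m\sum_\tau\E\bigl\{\bar Z_\tau|D_\tau J|(1+2|D_\tau W|)\bigr\}.
\end{multline*}
By H\"older's inequality and \eqref{Tconc}, the first two terms are at most $C\P[E]^{1-1/p}\eta_p$. The last is at most $2\P[E]\gamma_E$, because $\E_\omega w_\tau\le1$ and $2|D_\tau W^g||D_\tau W|\le|D_\tau W^g|^2+|D_\tau W|^2$.

For a $1$-Lipschitz test function, the solution of Stein's equation has $|f'|\le1$ and $|f''|\le2$ \cite[Lemma 2.4]{CGS}. Then \eqref{rem} holds with $\psi(t)=t$. The same calculation with $J=1$ bounds \eqref{stein} by $\E|1-T|+2|\E\{W\bar T\}|\le C\eta_2$.
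\end{proof}

\subsection{Conditioned configurations}

We use the switching method, as in McKay \cite{McK}, in the following form. Let $E$ be a non-empty set of configurations, and suppose that, for each $G\in E$ containing the pair $\{x,y\}$, at least $r$ half-edges $z\notin\{x,y\}$ satisfy $(y\,z)G\in E$. Then
\begin{equation}\label{switch}
\P[\{x,y\}\in G\mid E]\le1/r .
\end{equation}
This is because $z$ is the partner of $x$ in $(y\,z)G$, so that $(G,z)\mapsto(y\,z)G$ is injective.

\begin{lemma}\label{lem:pair}
Let $\beta$ be a partial matching and $\beta'$ a set of pairs, involving between them at most $k<m/2-2$ half-edges. If $x$ and $y$ are not covered by $\beta$, then
\[
\P[\{x,y\}\in G\mid\beta\subset G,\ \beta'\cap G=\emptyset]\le(m-2k-4)^{-1}.
\]
\end{lemma}

\begin{proof}
In \eqref{switch}, take any $z$ such that neither $z$ nor $G(z)$ is $x$, $y$ or one of the $k$ half-edges.
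\end{proof}

A \emph{defect} is a partial matching that forms either a loop or a double edge. There are at most $\nu m/2$ defects of the first kind, and at most $\nu^2m^2/4$ of the second.

\begin{lemma}\label{lem:simple}
If $m$ is large and $\nu\le m^{1/4}$, then $\P[S]\ge e^{-C\nu^2}$. Also, for any partial matching $\beta$ with $|\beta|\le m^{2/3}$ pairs,
\begin{equation}\label{condS}
\P[\beta\subset G\mid S]\le(m-4m^{15/16})^{-|\beta|}.
\end{equation}
\end{lemma}

\begin{proof}
List the defects as $\beta_1,\beta_2,\dots$, loops first, and let $S_j$ be the event that $G$ contains none of the first $j$. Let $G\in S_j$ contain a partial matching $\beta'$ with $|\beta'|\le m^{2/3}$, and a further pair $\{x,y\}$. Consider those $z$, not covered by $\beta'$, for which $\vx(z)$ is neither equal nor adjacent to $\vx(x)$, and $\vx(G(z))$ is neither equal nor adjacent to $\vx(y)$.

The new pairs $\{x,z\}$ and $\{y,G(z)\}$ of $(y\,z)G$ are not loops, and are not parallel to any old pair. They can be parallel to each other only if $\{x,y\}$ is a loop, and in that case $S_j$ forbids no double edge. So $(y\,z)G$ lies in $S_j$ and contains $\beta'$.

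By Cauchy--Schwarz, a vertex and its neighbours have total degree at most $((\dm+1)\nu m)^{1/2}\le\sqrt2\,(\nu m)^{3/4}$. Hence at most $4m^{15/16}$ choices of $z$ are excluded. Applying \eqref{switch} to one pair of $\beta$ at a time gives \eqref{condS} with any $S_j$ in place of $S$. In particular, $\P[\beta_j\subset G\mid S_{j-1}]\le(2/m)^{|\beta_j|}$, and these bounds sum to at most $\nu+\nu^2$. The claim on $\P[S]=\prod_j(1-\P[\beta_j\subset G\mid S_{j-1}])$ follows.
\end{proof}

To bound $\gamma_S$, define
\[
\Theta^2=\max_{\tau,\,|\beta|\le2}\E\{(D_\tau F)^2\mid\beta\subset G\},\qquad\Theta_\infty=\max_{\tau,G}|D_\tau F(G)|,
\]
where $\beta$ runs over partial matchings.

\begin{corollary}\label{cor:gamma}
Under the conditions of Lemma \ref{lem:simple},
\[
\gamma_S\le C\nu^2\min\biggl\{\frac1{\P[S]}\Bigl(\frac\Theta\sigma+\frac{\Theta^2}{\sigma^2}\Bigr),\ \frac{\Theta_\infty}\sigma+\frac{\Theta_\infty^2}{\sigma^2}\biggr\}.
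\]
\end{corollary}

\begin{proof}
Since $|D_\tau W^g|$ is invariant under $\tau$, we may replace $|D_\tau\I_S|$ in the definition of $\gamma_S$ either by $2\I[G\notin S,\,\tau G\in S]$ or by $2\I[G\in S,\,\tau G\notin S]$.

On the first of these events, $G$ contains a defect $\beta_j$ one of whose half-edges is moved by $\tau$. Each defect is met by at most $4m$ transpositions, and $\sum_j\P[\beta_j\subset G]\le C\nu^2$. Also, $\Theta$ is the same for $F^g$ as for $F$. This gives the first bound.

On the second event, one of the two new pairs is a loop or is parallel to a pair of $G$; the new pairs cannot be parallel to each other, because $G$ is simple. A given new pair arises from at most two transpositions. So the number of $\tau$ for which the event occurs is at most
\[
\nu m+2\sum_{\{x,y\}\in G}d_{\vx(x)}d_{\vx(y)}.
\]
By \eqref{condS}, the expectation of this given $S$ is at most $3\nu^2m$, and the second bound follows.
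\end{proof}

\subsection{Truncated components}\label{sec:piv}

Return to the setting of Theorem \ref{thm:local}, and write $\xi=\xi_v(G)$. If $G'|_\xi=G|_\xi$, then the exploration from $v$ runs identically in $G$ and $G'$, so that $\cT_v(G')=\cT_v(G)$. Call $\tau$ \emph{pivotal for $v$ in $G$} if $\cT_v(\tau G)\ne\cT_v(G)$. It is then also pivotal for $v$ in $\tau G$.

A pivotal $\tau$ must remove or create a pair within $\xi$. Hence it can be written as $(x\,y)$, where either
\begin{enumerate}
\item[(a)] $x$ is covered by $G|_\xi$, or
\item[(b)] $y=G(z)$, and both $x$ and $z$ are half-edges at $\xi$.
\end{enumerate}
In both cases, $\tau$ moves a half-edge at $\xi$.

To \emph{sample a transposition for $v$ in $G$}, toss a fair coin. On heads, choose $x$ uniformly among the half-edges covered by $G|_\xi$, and $y$ uniformly from $[m]$. On tails, choose $x$ and $z$ independently and uniformly among the half-edges at $\xi$, and put $y=G(z)$. The result is $(x\,y)$, or the identity if $x=y$ or the choice is impossible. Since $d(\xi)^2\le m$,
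\begin{equation}\label{sample}
\text{each pivotal transposition is sampled with probability at least }\frac1{4m(e+1)},
\end{equation}
where $e$ is the number of pairs in $G|_\xi$.

\section{Proof of Theorem \ref{thm:local}}

At most $m$ of the summands of $U$ are non-constant, so $\sigma\le\|h\|m$. Both parts of the theorem are therefore trivial for bounded $m$, and we assume that $m$ is large.

\subsection{Bounds on intersection probabilities}

A \emph{search} is a randomised procedure that is given four roots $v_1,\dots,v_4$, and maintains a set $\beta$ of revealed pairs of $G$, initially empty. A half-edge is \emph{covered} if it belongs to a pair of $\beta$. The search learns about $G$ only through two operations.
\begin{itemize}
\item A \emph{draw} produces a half-edge. This is either a uniform element of $[m]$, or the partner of a chosen uncovered half-edge; in the latter case the pair is added to $\beta$.
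\item A \emph{test} asks whether two chosen uncovered half-edges are paired in $G$. If so, the test succeeds and the pair is added to $\beta$.
\end{itemize}
Chosen half-edges must be at roots or at vertices of earlier draws. We allow at most $4m$ tests and at most $q=15\ell$ draws, and add uniform draws at the end so that there are exactly $q$. Let $\zeta_1,\dots,\zeta_q$ be the draws, and let $s$ be the number of successful tests. The \emph{list} of the search is $(v_1,\dots,v_4,\vx(\zeta_1),\dots,\vx(\zeta_q))$.

\begin{lemma}\label{lem:search}
Let $B$ be the event that the list contains at most $q+1$ distinct vertices. Then, for any search,
\[
\sum_{v_1,\dots,v_4}\E\{2^s\I_B\}\le C\ell^6\kappa n .
\]
\end{lemma}

\begin{proof}
At any time, what is known about $G$ has the form in Lemma \ref{lem:pair}, with $k\le(q+4)\dm\le19m^{1/2}$. So, given the past, a test succeeds with probability at most $p_0=(m-42m^{1/2})^{-1}$, and a draw takes any given value with probability at most $p_0$.

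Fix the roots and $z\in[m]^q$. Form a product with a factor $2^{\I[\text{success}]}/(1+p_0)$ for each test, and a factor $\I[\zeta_j=z_j]/p_0$ for the $j$th draw. This product is a supermartingale, and so, since $q\le15m^{1/2}$,
\[
\E\{2^s\,\I[\zeta=z]\}\le(1+p_0)^{4m}p_0^{\,q}\le Cm^{-q}.
\]
The sum in the lemma is thus at most $Cn^4$ times the probability of $B$ when the roots are uniform on $[n]$, the draws are uniform on $[m]$, and all are independent.

On $B$, there is a forest with three edges on the $q+4$ positions such that the list is constant on each of its trees. There are at most $C\ell^6$ such forests. If a tree has $i\ge1$ edges, and $j\le i+1\le4$ of its positions are draws, then the list is constant on it with probability
\[
\sum_u\Bigl(\frac{d_u}m\Bigr)^jn^{-(i+1-j)}=n^{-i}\cdot\frac1n\sum_u\Bigl(\frac{d_u}{\bar d}\Bigr)^j\le n^{-i}\kappa^{i/3}.
\]
The inequality is trivial for $j=0$. For $j\ge1$ it follows by interpolating between the first moment of $d_u/\bar d$, which is $1$, and the fourth, which is $\kappa$. Different trees are independent, so each forest contributes at most $\kappa n^{-3}$.
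\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:local}}

We apply Theorem \ref{thm:abstract} with $F=U$ and $p=2$. We shall show that
\begin{equation}\label{three}
mb_4^4\le C\|h\|^4\ell^{11}\kappa n,\qquad ma_4^4\le C\|h\|^4\ell^7\kappa n,\qquad\Theta\le C\|h\|\ell^{3/2}\dm/\bar d .
\end{equation}
The first two bounds give $\eta_2\le C\|h\|^2\ell^{9/2}(\kappa n)^{1/2}/\sigma^2$, which proves (i). Part (ii) then follows from the third bound, Lemma \ref{lem:simple} and Corollary \ref{cor:gamma}, since it is trivial unless $\Theta\le\sigma$.

\paragraph{Bounding $b_4$.}
For $\rho\perp\tau$, let $I(v,\rho,\tau)$ indicate that $D_\rho D_\tau h(\cT_v)\ne0$. It takes the same value at $G$, $\rho G$, $\tau G$ and $\rho\tau G$. Expanding the fourth power of $K_\tau$ gives
\begin{equation}\label{expand}
mb_4^4\le C\|h\|^4\sum_{v_1,\dots,v_4}m^{-5}\sum_\tau\ \sum_{\rho_1,\dots,\rho_4\perp\tau}\E\prod_{i=1}^4I(v_i,\rho_i,\tau).
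\end{equation}
If $I(v,\rho,\tau)=1$, then $\rho$ is pivotal for $v$ in $G$ or in $\tau G$, and $\tau$ is pivotal for $v$ in $G$ or in $\rho G$. Hence both are pivotal in at least one of the four configurations.

For $i=1$, split into four cases according to this configuration, and rename it $G$; this preserves the uniform distribution. The other three indicators are then evaluated at $G$ or at $\rho_1G$. For each $i\ge2$, split into two further cases, according to whether $\tau$ has to be applied to make $\rho_i$ pivotal. The expectation in \eqref{expand} is thereby bounded by a sum of $32$ probabilities. Each is specified by words $g_2,g_3,g_4\in\{\id,\tau,\rho_1,\tau\rho_1\}$, and is the probability that
\begin{enumerate}
\item[(P)] $\tau$ and $\rho_1$ are pivotal for $v_1$ in $G$, and $\rho_i$ is pivotal for $v_i$ in $g_iG$ for $i=2,3,4$; and
\item[(H)] for $i=2,3,4$, $\tau$ moves a half-edge at $\xi_{v_i}(g_iG)\cup\xi_{v_i}(\rho_ig_iG)$.
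\end{enumerate}
Fix the words and the roots, and consider the following experiment. In phase $1$, explore $G$ from $v_1$, and sample $\tau$ and $\rho_1$ independently for $v_1$ in $G$. In phase $i=2,3,4$, explore $g_iG$ from $v_i$, sample $\rho_i$ for $v_i$ in $g_iG$, and then explore $\rho_ig_iG$ from $v_i$. Let $e_1,\dots,e_5$ be the values of $e$ in the five samplings. By \eqref{sample},
\begin{equation}\label{toexp}
m^{-5}\sum_{\tau,\rho_1,\dots,\rho_4}\P[\text{(P) and (H)}]\le4^5\,\E\Bigl\{\I[\text{(H)}]\prod_{j=1}^5(e_j+1)\Bigr\},
\end{equation}
where the right hand side refers to the experiment.

The experiment can be carried out as a search. Whenever a transposition $(x\,y)$ is sampled, we draw the partners of $x$ and $y$, unless they are already covered. Any product $g$ of the transpositions sampled so far then moves only covered half-edges, so that
\[
gG=g\beta\cup(G\setminus\beta),
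\]
and $g\beta$ is a known matching of the covered half-edges. To explore $gG$, each time a vertex joins the current set $\alpha$, we test all pairs of uncovered half-edges at $\alpha$ that have not yet been tested. This determines $(gG)|_\alpha$. To find a partner in $gG$, we read it from $g\beta$ if the half-edge is covered, and draw it otherwise. The uniform half-edge in a sampling is also a draw.

There are seven explorations and five samplings. They use at most $7\binom{\dm\ell}2\le4m$ tests, and at most $7(\ell-1)+15\le q$ draws. Moreover $e_j\le|\beta|\le q+s$, so that
\[
\prod_{j=1}^5(e_j+1)\le C\ell^5\,2^s .
\]

We claim that (H) implies $B$. Fix $i\ge2$. The \emph{entries} of phase $i$ are $v_i$ and the vertices of the draws made in that phase. Call a vertex \emph{old} if it is an entry of an earlier phase. Pairs revealed before phase $i$ lie within the old vertices, and $\tau$ and $\rho_1$ move only half-edges of these pairs. Suppose that no entry of phase $i$ is old. Then, by induction over the operations of phase $i$, the sets explored and the pairs revealed in that phase lie within its entries, and $\rho_i$ moves only half-edges of these new pairs. Indeed, as long as this is so, both $g_i\beta$ and $\rho_ig_i\beta$ match the half-edges of the new pairs among themselves, so that reading off a partner never leads to an old vertex. Thus neither exploration of phase $i$ contains an old vertex, and (H) fails. On (H), therefore, each of phases $2$, $3$ and $4$ repeats an earlier entry, and $B$ occurs.

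The first bound in \eqref{three} now follows from \eqref{expand}, \eqref{toexp} and Lemma \ref{lem:search}.

\paragraph{Bounding $a_4$.}
We have
\[
ma_4^4\le C\|h\|^4\sum_{v_1,\dots,v_4}m^{-1}\sum_\tau\P[\tau\text{ is pivotal for each of }v_1,\dots,v_4\text{ in }G].
\]
Repeat the preceding argument, sampling only $\tau$ and exploring only $G$. There is now one sampling instead of five, so the factor $\ell^5$ becomes $\ell$. This gives the second bound in \eqref{three}.

\paragraph{Bounding $\Theta$.}
Condition on $\beta\subset G$, where $|\beta|\le2$, and let $\alpha$ be the set of at most six vertices that carry a half-edge of $\beta$ or of $\tau$. Then $|D_\tau U|\le2\|h\|\,\#\{v:\xi_v\cap\alpha\ne\emptyset\}$. Explore from $v$ by draws and tests, with $\beta$ revealed at the outset. The exploration meets $\alpha$ only if $v\in\alpha$, or if one of at most $\ell$ draws lands in $\alpha$. By Lemma \ref{lem:pair},
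\[
\sum_v\P[\xi_v\cap\alpha\ne\emptyset\mid\beta\subset G]\le|\alpha|+n\ell\,\frac{2|\alpha|\dm}m\le3|\alpha|\ell\dm/\bar d .
\]
Given also the exploration from $v$, the same bound applies to a second root, with $\alpha\cup\xi_v$ in place of $\alpha$. This set has at most $7\ell$ vertices. Multiplying the two bounds gives $\Theta^2\le C\|h\|^2\ell^3(\dm/\bar d)^2$, and completes the proof of Theorem \ref{thm:local}.\qed

\section{Proof of Theorem \ref{thm:giant}}

From now on, constants may depend on $\eps$, and $m$ is large. Isolated vertices play no part, so we discard them; then $\eps m\le n\le m$. By \eqref{super}, $\eps\le1/3$, and at least $\eps^3m$ vertices have degree in $[3,1/\eps]$. Put $\delta=\eps^2/8$.

\subsection{Bounds on small components}

We begin with the usual drift estimate for the exploration process, as in \cite{MR}, with the degrees truncated. Condition on $\beta\subset G$, and fix a set $\alpha_0$ of vertices with $d(\alpha_0)+2|\beta|\le\delta m$. Consider a procedure that maintains an increasing set of \emph{discovered} vertices, containing $\alpha_0$. In each \emph{step}, it reveals the partner of a half-edge at a discovered vertex whose partner is not yet known, and the vertex of that partner becomes discovered. It may declare other vertices to be discovered at any time.

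\begin{lemma}\label{lem:drift}
For $r\le\delta m$, the probability that the procedure makes at least $r$ steps, and that the discovered vertices outside $\alpha_0$ then have total degree at most $(2+\eps/4)r$, is at most $e^{-\eps^4r/8}$.
\end{lemma}

\begin{proof}
Let the \emph{gain} of a step be $\min\{d_u,1/\eps\}$ if it discovers a new vertex $u$, and $0$ otherwise. By \eqref{super}, $\sum_ud_u\min\{d_u,1/\eps\}\ge(2+\eps)m$. While the discovered total degree outside $\alpha_0$ is at most $3\delta m$, at most $4\delta m=\eps^2m/2$ half-edges are at discovered vertices or covered by $\beta$. The conditional mean of the next gain is then at least $2+\eps/2$. Once this total degree has been exceeded, or the procedure has stopped, define all later gains to be $1/\eps$. On the event in question, the first $r$ gains sum to at most $(2+\eps/4)r$, and the Azuma--Hoeffding inequality gives the bound.
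\end{proof}

A \emph{boundary pair} of a set of vertices is a pair of $G$ with exactly one half-edge at the set.

\begin{lemma}\label{lem:small}
There are constants $c_1,c,C>0$ with the following properties.
\begin{enumerate}
\item[(a)] Let $|\beta|\le3$, $k\le\delta m$ and $v\in[n]$. Given $\beta\subset G$, the expected number of connected sets containing $v$, with total degree $k$ and at most $32$ boundary pairs, is at most $Ce^{-c_1k}$.
\item[(b)] The probability that two components have total degree greater than $\delta m$ is at most $Ce^{-cm}$.
\item[(c)] Let $\beta$ be empty, or consist of at most $1/\eps$ pairs forming a component, and let $v$ lie outside this component. Given $\beta\subset G$, the component of $v$ has total degree greater than $\delta m/2$ with probability at least $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\mathcal J\subset[k]$ with $|\mathcal J|\le32$, explore from $v$ as follows. At the $j$th move, take the smallest unprocessed half-edge at a discovered vertex. If $j\in\mathcal J$, process it without looking at its partner. Otherwise, process both it and its partner, and discover the partner's vertex. Every set to be counted is the final discovered set for some $\mathcal J$, namely the set of moves at which its boundary pairs come up. That exploration follows at least $(k-32)/2$ pairs, at most three of which are in $\beta$, and so it makes at least $r=\lceil k/2\rceil-19$ steps. For large $k$ we have $k\le(2+\eps/4)r$. Apply Lemma \ref{lem:drift} with $\alpha_0=\emptyset$, and sum over the at most $(k+1)^{32}$ choices of $\mathcal J$. For bounded $k$, the number of choices is itself bounded.

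(b) Fix vertices $u$ and $v$, and let $t=\lfloor\delta m/2\rfloor$. If they lie in two such components, then the exploration from each lasts at least $t$ steps. Explore for $t$ steps from $u$. By Lemma \ref{lem:drift}, except with probability $e^{-ct}$, this either ends early or leaves at least $\eps t/4$ unpaired half-edges at discovered vertices. The probability that $t$ steps from $v$ avoid all of these is at most $(1-\eps t/(4m))^t$. Now sum over $u$ and $v$.

(c) Let $t$ be a constant. With probability at least $\eps^{3t}$, each of the first $t$ steps from $v$ discovers a new vertex with degree in $[3,1/\eps]$. Condition on such an outcome, and let $\alpha_0$ be the discovered set. We may suppose that $d(\alpha_0)\le\delta m/2$. If the component has total degree $k\le\delta m/2$, then $k\ge d(\alpha_0)\ge3t$. The exploration then ends after $r=k/2-t\ge t/2$ further steps, which discover total degree at most $k-3t\le2r$. By Lemma \ref{lem:drift}, this has probability at most $\sum_{r\ge t/2}e^{-\eps^4r/8}$, which is less than $1/2$ for a suitable $t$.
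\end{proof}

Let $L=\lceil12c_1^{-1}\log m\rceil$. Call a set of vertices \emph{small} if its total degree is at most $L$, and \emph{large} otherwise. As in \cite{BN,BR}, we replace $R$ by a count based on a threshold:
\[
F=\text{the number of vertices in large components}.
\]

\subsection{Bounds on switching differences}

\begin{lemma}\label{lem:diff}
For this $F$, we have $\Theta_\infty\le4L$, and $K_\tau\le CL^2$ for all $\tau$ and $G$. Moreover, $a_4+b_4+\Theta\le C$.
\end{lemma}

\begin{proof}
To \emph{cut} a transposition is to delete the pairs of $G$ that contain its two half-edges. The half-edges of the deleted pairs are its \emph{ends}. The components that remain after cutting $\tau$, or both $\tau$ and $\rho$, are called \emph{pieces}; their total degrees are computed with the original degrees. Applying the cut transpositions only changes how the ends are paired. So only vertices in small pieces containing an end can change their contribution to $F$. In particular, $|D_\tau F|\le4L$ and $|D_\rho D_\tau F|\le8L$.

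Now cut both $\tau$ and $\rho\perp\tau$. We claim that
\begin{equation}\label{vanish}
\parbox{0.8\textwidth}{$D_\rho D_\tau F=0$ if $\rho$ and $\tau$ have no end in common, and no small piece contains an end of each.}
\end{equation}
To see this, start from a small piece containing an end of $\tau$, and follow only the pairs among the ends of $\tau$. Either these lead to a large piece, or they lead only to small pieces, which have no ends of $\rho$ and so make up a whole component. In both cases, the contribution of the piece to $F$ does not depend on whether $\rho$ is applied. The same holds with $\rho$ and $\tau$ exchanged, and \eqref{vanish} follows.

Next, cut $\tau$ alone, and mark the deleted pairs. For each end whose piece is small, mark all pairs of the piece. For each end whose piece is large, mark a tree in the piece, with at most $L$ pairs, that contains the vertex of the end and spans a large set. At most $8L+4$ half-edges belong to marked pairs. If $\rho$ moves none of them, then \eqref{vanish} applies. Hence $K_\tau\le8L(8L+4)$.

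For the moment bounds, call a small connected set with at most four boundary pairs a \emph{pocket}. Every small piece is a pocket. Write $x\sim y$ if $x$ and $y$ belong to the same pair of $G$, or if their pairs each have a half-edge at one and the same pocket. This relation is symmetric. Let $\lambda(x)=\#\{y:y\sim x\}$.

Let $\mu(v)$ be the total degree of the union of the pockets containing $v$. Any eight half-edges at this union lie at a union of eight such pockets. That set is connected, contains $v$, and has total degree at most $8L$ and at most $32$ boundary pairs. By Lemma \ref{lem:small}(a),
\[
\E\{\mu(v)^8\mid\beta\subset G\}\le C\sum_kk^8e^{-c_1k}\le C\qquad\text{for }|\beta|\le3 .
\]
Now $\lambda(x)\le2+2\mu(\vx(x))+2\mu(\vx(G(x)))$. Conditioning also on the pair containing $x$, we obtain
\begin{equation}\label{lambda}
\E\{\lambda(x)^8\mid\beta\subset G\}\le C\qquad\text{for }|\beta|\le2 .
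\end{equation}

Let $\tau=(x\,y)$ and $\Lambda=\lambda(x)+\lambda(y)$. Every half-edge at a small piece containing an end of $\tau$ is related to $x$ or to $y$. So $|D_\tau F|\le\Lambda$, and \eqref{lambda} bounds $a_4$ and $\Theta$. For $\rho=(x'\,y')\perp\tau$, the same reasoning gives $|D_\rho D_\tau F|\le2(\Lambda+\lambda(x')+\lambda(y'))$. By \eqref{vanish}, the left hand side is zero unless $x'$ or $y'$ is related to $x$ or $y$. Therefore
\[
K_\tau\le2\bigl(\Lambda^2+\Lambda\bar\lambda+\lambda'(x)+\lambda'(y)\bigr),
\]
where $\bar\lambda=m^{-1}\sum_z\lambda(z)$ and $\lambda'(x)=\sum_{z\sim x}\lambda(z)$. By H\"older's and Young's inequalities, and the symmetry of $\sim$,
\[
\sum_x\lambda'(x)^4\le\sum_x\sum_{z\sim x}\lambda(x)^3\lambda(z)^4\le\sum_x\lambda(x)^8 .
\]
Together with \eqref{lambda}, this gives $b_4\le C$.
\end{proof}

\subsection{The variance}

\begin{lemma}\label{lem:var}
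We have $cm\le\Var F\le Cm$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{poin} and Lemma \ref{lem:diff}. For the lower bound, let $r=\lfloor\eps^3m/2\rfloor$. Choose distinct vertices $u_1,\dots,u_r$ with degrees in $[3,1/\eps]$, and a half-edge $y_i$ at each $u_i$. Choose also the half-edges $x_1,\dots,x_r$ of $r$ vertices of degree one. Let $H_0$ consist of the half-edges of the other vertices of degree one, so that $|H_0|\ge\eps m/2$. Put $\tau_i=(x_i\,y_i)$ and
\[
\chi_i=\bigl(\I[G(y_i)\in H_0]-\I[G(x_i)\in H_0]\bigr)\prod_{z\ne y_i:\,\vx(z)=u_i}\I[G(z)\in H_0].
\]
Then $\chi_i$ changes sign under $\tau_i$, and is invariant under $\tau_j$ for $j\ne i$. So the $\chi_i$ are orthogonal and have mean zero, and $|\chi_i|\le1$. By Bessel's inequality,
\[
\Var F\ge\sum_{i=1}^r(\E\{F\chi_i\})^2=\sum_{i=1}^r\bigl(\E\{\I[\chi_i=1]\,D_{\tau_i}F\}\bigr)^2 .
\]
If $\chi_i=1$, then $u_i$ is the centre of a component that is a small star. The switching $\tau_i$ leaves an isolated edge in place of this star. In the component of $x_i$, it replaces the leaf $\vx(x_i)$ by $u_i$ together with $d_{u_i}-1$ leaves. Hence $D_{\tau_i}F\ge0$, and $D_{\tau_i}F\ge1$ if the component of $x_i$ is large.

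All half-edges at $u_i$ are matched into $H_0$ with probability at least $(\eps/4)^{1/\eps}$. Given any such star, the component of $x_i$ is large with probability at least $c$, by Lemma \ref{lem:small}(c), and then $\chi_i=1$. So each of the $r$ terms is bounded below by a positive constant.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:giant}}

By Lemmas \ref{lem:diff} and \ref{lem:var}, $\eta_2\le Cm^{-1/2}$, and Theorem \ref{thm:abstract} gives (i) with $F$ in place of $R$.

Suppose that $\nu\le m^{1/4}$. Take $p=2$ and $E=S$ in Theorem \ref{thm:abstract}, and use Lemma \ref{lem:simple} and the first bound in Corollary \ref{cor:gamma}. This gives the bound $e^{C\nu^2}m^{-1/2}$ in (ii), again for $F$. Next take $p=2\nu^2$, so that $\P[S]^{-1/p}\le C$. Since $a_{2p}\le4L$ and $b_{2p}\le CL^2$, and by the second bound in Corollary \ref{cor:gamma},
\[
\eta_p\le\frac{C\nu L^3\log m}{m^{1/2}},\qquad\gamma_S\le\frac{C\nu^2L}{m^{1/2}} .
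\]
This gives the other bound in (ii) for $F$.

It remains to compare $R$ with $F$. They are equal unless one of the following occurs:
\begin{enumerate}
\item[(1)] some component has total degree in $(L,m^{2/3}]$;
\item[(2)] some component has total degree in $(m^{2/3},\delta m]$;
\item[(3)] two components have total degree greater than $\delta m$;
\item[(4)] $F\le L$.
\end{enumerate}
By Lemma \ref{lem:small}, events (2) and (3) have probability at most $Ce^{-cm^{2/3}}$. So has (4). Indeed, $\E F\ge cm$ by Lemma \ref{lem:small}(c), while $\|F-\E F\|_p\le4L(pm)^{1/2}$ by \eqref{poin}, and we may apply Markov's inequality with $p=m^{2/3}$. If $\nu\le m^{1/4}$, then $\P[S]\ge e^{-Cm^{1/2}}$, and so a bound of the same form holds given $S$.

The event that the component of $v$ has total degree $k$ is a disjoint union of events $\{\beta\subset G\}$ with $|\beta|=k/2$, and each of these has probability at least $m^{-k/2}$. For $k\le m^{2/3}$, it follows from \eqref{condS} that conditioning on $S$ multiplies the probability of this event by at most $(1-4m^{-1/16})^{-k/2}\le e^{c_1k/2}$. So, by Lemma \ref{lem:small}(a), with or without the conditioning, event (1) has probability at most $Cm\sum_{k>L}e^{-c_1k/2}\le Cm^{-5}$.

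Thus $\P[R\ne F]\le Cm^{-5}$ and, in the setting of (ii), $\P[R\ne F\mid S]\le Cm^{-5}$. Since $|R-F|\le m$, we have $\|R-F\|_2\le Cm^{-3/2}$. By Lemma \ref{lem:var}, it follows that $cm\le\Var R\le Cm$, that $\|\hat R-\hat F\|_2\le Cm^{-2}$, and that $\hat R=t_1\hat F+t_0$ on $\{R=F\}$, for constants with $|t_1-1|+|t_0|\le Cm^{-2}$. All the bounds for $\hat F$ therefore hold for $\hat R$, with an additional error of order $m^{-2}$. This completes the proof of Theorem \ref{thm:giant}.\qed

\end{document}
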